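\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{enumerate}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theor}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\eps}{\varepsilon}
\newcommand{\Tm}{T_{\max}}

\title{A short proof of the boundedness of global solutions of a $p$-Laplacian equation with a gradient source}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of a theorem of Attouchi on the Dirichlet problem for
$$u_t=(|u_x|^{p-2}u_x)_x+|u_x|^q\quad\text{in }(0,\infty)\times(0,1),\qquad q>p>2,$$
with boundary values $0$ and $M\ge0$. Below a critical value of $M$, global solutions are bounded in $C^1$ and converge in $C^1$ to the steady state. Above it, every solution undergoes gradient blow-up in finite time. Both statements follow by comparing the solution with constant multiples of steady states. No Lyapunov functional, regularized equation or parabolic regularity theory is needed, and the argument gives an explicit bound on the blow-up time.
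\end{abstract}

\section{Introduction and main results}

This paper deals with the large time behavior of solutions of the degenerate diffusive Hamilton--Jacobi problem
\begin{equation}\label{pb}
\left\{
\begin{array}{ll}
u_t-(|u_x|^{p-2}u_x)_x=|u_x|^q, & t>0,\ 0<x<1,\\
u(t,0)=0,\quad u(t,1)=M, & t>0,\\
u(0,x)=u_0(x), & 0<x<1,
\end{array}
\right.
\end{equation}
where $q>p>2$, $M\ge0$ and $u_0$ is Lipschitz continuous.

In this range of exponents the solution stays bounded, but its gradient may become infinite at a finite time $\Tm$ \cite{Att12}. A solution with $\Tm=\infty$ is called global. Its gradient is bounded on bounded time intervals, and the question is whether it remains bounded as $t\to\infty$.

For $p=2$, blow-up of all solutions above a critical value of $M$ goes back to Alikakos, Bates and Grant \cite{ABG}. Arrieta, Rodr\'{\i}guez-Bernal and Souplet \cite{ARS} proved that global solutions are bounded in $C^1$ below this value, and Souplet and V\'azquez \cite{SV} showed that unbounded global solutions exist at the critical value. The classification of \cite{ARS} was extended to $p>2$ by Attouchi \cite[Theorem 1.1]{Att15}, with the critical value
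$$M_b=\frac{q-p+1}{q-p}\left(\frac{q-p+1}{p-1}\right)^{-\frac1{q-p+1}}.$$
Our purpose is to give a short proof of that theorem. We state it together with the bound \eqref{time}, which is a by-product of the proof.

\begin{theor}\label{main}
Let $q>p>2$, let $u_0\in W^{1,\infty}(0,1)$ satisfy $u_0(0)=0$ and $u_0(1)=M$, and let $u$ be the maximal weak solution of \eqref{pb}.
\begin{enumerate}[(i)]
\item Suppose that $0\le M<M_b$ and that $u$ is global. Then $u(t)\in C^1([0,1])$ for all $t>0$,
$$\sup_{t>0}\|u(t)\|_{C^1([0,1])}<\infty\qquad\text{and}\qquad\lim_{t\to\infty}\|u(t)-W_M\|_{C^1([0,1])}=0,$$
where $W_M$ is the unique steady state.
\item Suppose that $M>M_b$. Then the gradient of $u$ blows up in finite time, and
\begin{equation}\label{time}
\Tm\le T^*:=\left(\frac{q-p+1}{p-1}\right)^{\frac q{q-p+1}}\frac{\max u_0-\min u_0}{(M/M_b)^q-(M/M_b)^{p-1}}.
\end{equation}
\end{enumerate}
\end{theor}

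The only earlier proof we know of is the one in \cite{Att15}, which follows the scheme of \cite{ARS}. It builds a Lyapunov functional for regularized problems by Zelenyak's method \cite{Zel}. It passes to the limit using the DiBenedetto--Friedman estimates \cite{DF}, extended up to the boundary. It then excludes blow-up in infinite time by contradiction, through upper and lower bounds on the singular profile.

The proof below needs none of these steps. Let $W$ be a steady state with positive, bounded slope. Since the diffusion and the source have different homogeneities, $\lambda W$ is a \emph{strict} supersolution for $0<\lambda<1$ and a \emph{strict} subsolution for $\lambda>1$. A strict supersolution can be lifted above $u_0$ and lowered back to its place at constant speed, so it lies above $u$ after a \emph{finite} time. For $0<M<M_b$, this traps $u$ between two functions which have the same boundary values as $u$ and are arbitrarily $C^1$-close to $W_M$. Uniform convergence and a bound for the slope at the boundary thus come together, before any gradient estimate. Comparing $u$ with a translate and with a dilate of itself then gives boundedness and compactness in $C^1$. For $M>M_b$, the same subsolutions force an infinite slope at $x=0$.

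\begin{rem}
The individual devices are known. Our contribution is the choice of barriers and the observation that they yield the whole theorem.
\begin{enumerate}[(a)]
\item Making a subsolution strict by multiplying it by a constant is standard for convex Hamilton--Jacobi equations; see Ishii \cite{Ish}. Closest to our approach is the use of strict subsolutions and of barriers $w(x)-ct$ for the large time behavior of viscosity solutions, by Tabet Tchamba \cite{Tch} and Barles \cite{Bar} for $p=2$ and by Attouchi and Barles \cite{AB} for $p\ge2$. Those large time results concern $u$ itself rather than its gradient up to the boundary. For earlier proofs of gradient blow-up by comparison, see \cite{ABG,FL}.
\item The comparison principle is found in \cite{Att12}, and the translation argument of Lemma \ref{space} is classical. The dilation argument of Lemma \ref{comp} is due to B\'enilan and Crandall \cite{BC}, and was applied to this equation in \cite{Att12,Att15}. All three are proved here in the form we need.
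\end{enumerate}
\end{rem}

Among related results for $p=2$, we mention \cite{SZ} on global solutions with a forcing term, \cite{PZ} on decay after a waiting time under zero boundary conditions, and \cite{ZL}, where Zelenyak's method is applied to an exponential source.

In Section 2 we derive the derivative estimates and list the steady states. The barriers are introduced in Section 3, and Theorem \ref{main} is deduced in Section 4. The appendix contains the proof of the comparison principle.

\section{Preliminary estimates and steady states}

\subsection{Weak solutions and derivative estimates}

Set
$$\varphi(s)=|s|^{p-2}s,\qquad Pv=v_t-(\varphi(v_x))_x-|v_x|^q.$$
Relations involving $P$ are understood in the sense of distributions. For a bounded rectangle $Q=(t_0,t_1)\times(a,b)$, let
$$X(Q)=\{v\in C(\overline Q):\ v_x\in L^\infty(Q),\ v_t\in L^2(Q)\}.$$
The parabolic boundary of $Q$ is the part of $\partial Q$ where $t=t_0$ or $x\in\{a,b\}$.

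We work with the same solutions as \cite{Att15}. By \cite[Theorem 1.1]{Att12}, problem \eqref{pb} has a unique maximal weak solution $u$ in $L^\infty_{loc}([0,\Tm);W^{1,\infty}(0,1))$. It belongs to $X((0,T)\times(0,1))$ for each $T<\Tm$, satisfies $Pu=0$, and takes the initial and boundary values pointwise. If $\Tm<\infty$, then $\|u_x(t)\|_\infty\to\infty$ as $t\to\Tm$. This local theory, which gives Theorem \ref{main} its meaning, is the only result on \eqref{pb} that we quote. Note that, by continuity of $u$, a bound on $u_x$ almost everywhere in a rectangle is a Lipschitz bound at every time.

Our basic tool is the following comparison principle, proved in the appendix.

\begin{prop}\label{cp}
Let $v,w\in X(Q)$. If $Pv\le Pw$ in $Q$ and $v\le w$ on the parabolic boundary of $Q$, then $v\le w$ in $\overline Q$.
\end{prop}

We combine it with one identity. Let $Pv=0$, $\lambda\ne0$ and $v_\lambda(t,x)=\lambda v(|\lambda|^{p-2}t,x)$. This change multiplies the first two terms of $P$ by $\varphi(\lambda)$ and the third by $|\lambda|^q$, so
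\begin{equation}\label{scal}
Pv_\lambda(t,x)=\big(\varphi(\lambda)-|\lambda|^q\big)\,|v_x(|\lambda|^{p-2}t,x)|^q.
\end{equation}

The first estimate reduces the gradient bound to a bound at the boundary.

\begin{lem}\label{space}
Let $u$ be a global solution of \eqref{pb}, $t_0\ge0$ and $L\ge\|u_x(t_0)\|_\infty$. Assume that
$$|u(t,x)|\le Lx,\qquad |u(t,x)-M|\le L(1-x)\qquad\text{for } t\ge t_0,\ 0\le x\le1.$$
Then $\|u_x(t)\|_\infty\le L$ for all $t\ge t_0$.
\end{lem}

\begin{proof}
Let $0<h<1$ and $T>t_0$. By assumption, the inequalities
$$u(t,x)-Lh\le u(t,x+h)\le u(t,x)+Lh$$
hold on the parabolic boundary of $(t_0,T)\times(0,1-h)$. All three functions solve $Pv=0$, so the inequalities hold in the whole rectangle by Proposition \ref{cp}.
\end{proof}

The second estimate turns a gradient bound into compactness in $C^1$.

\begin{lem}\label{comp}
Let $u$ be a global solution of \eqref{pb} with $\|u_x(t)\|_\infty\le L$ for all $t\ge0$. Then for each $\tau>0$, the set $\{u(t):t\ge\tau\}$ is contained in a compact subset of $C^1([0,1])$.
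\end{lem}

\begin{proof}
Since $u(t,0)=0$, we have $|u|\le L$. Let $0<\lambda<1$. By \eqref{scal},
$$0\le Pu_\lambda\le(1-\lambda^q)L^q\le(1-\lambda)qL^q.$$
For $t=0$ and for $x\in\{0,1\}$ we have $u_\lambda=\lambda u$, hence $|u_\lambda-u|\le(1-\lambda)L$. The functions $w_\pm=u\pm(1-\lambda)(L+qL^qt)$ satisfy $Pw_\pm=\pm(1-\lambda)qL^q$, so $w_-\le u_\lambda\le w_+$ by Proposition \ref{cp}. Therefore
$$|u(\lambda^{p-2}t,x)-u(t,x)|\le(1-\lambda)(2L+qL^qt).$$
Dividing by $1-\lambda$ and letting $\lambda\to1$, we find $(p-2)\,t\,|u_t|\le2L+qL^qt$ almost everywhere.

Consequently $(\varphi(u_x))_x=u_t-|u_x|^q$ is bounded in $(\tau,\infty)\times(0,1)$, say by $K$ in absolute value. For almost every $t>\tau$, the function $u(t)$ thus belongs to
$$\mathcal K=\{f\in C^1([0,1]):\ f(0)=0,\ |f'|\le L,\ \varphi(f')\text{ is $K$-Lipschitz}\}.$$
Since $\varphi^{-1}$ is uniformly continuous, $\mathcal K$ is compact in $C^1([0,1])$ by the Arzel\`a--Ascoli theorem. In particular it is closed in $C([0,1])$. As $t\mapsto u(t)$ is continuous in $C([0,1])$, we get $u(t)\in\mathcal K$ for every $t\ge\tau$.
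\end{proof}

\subsection{Steady states}

We recall the elementary description of the steady states (cf.\ \cite{ARS,Att15}). A steady state with boundary value $N\ge0$ is a function $W\in C([0,1])\cap C^1(0,1)$ with $PW=0$, $W(0)=0$ and $W(1)=N$. The function $y=\varphi(W')$ then solves $y'=-|y|^{q/(p-1)}$. The right-hand side is locally Lipschitz in $y$, so $y$ vanishes either identically or nowhere. Hence $W_0=0$ is the only steady state for $N=0$.

For $N>0$ we must have $W'>0$, and the equation reads $\big((W')^{-(q-p+1)}\big)'=\frac{q-p+1}{p-1}$. Its solutions with $W(0)=0$ are
$$W(x)=U(x+k)-U(k),\quad k\ge0,\qquad\text{where}\quad U(x)=M_b\,x^{\frac{q-p}{q-p+1}}.$$
The map $k\mapsto U(1+k)-U(k)$ is a decreasing homeomorphism from $[0,\infty)$ onto $(0,M_b]$. So for each $N\in(0,M_b)$ there is exactly one steady state $W_N$, and it has $k>0$. The formula shows that $W_N$ is smooth on $[0,1]$, that $\min W_N'=U'(1+k)>0$, and that $N\mapsto W_N$ is continuous from $(0,M_b)$ into $C^1([0,1])$. Moreover, as $N\uparrow M_b$,
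\begin{equation}\label{lim}
W_N\to U\ \text{ pointwise},\qquad \min W_N'\to U'(1)=\left(\frac{q-p+1}{p-1}\right)^{-\frac1{q-p+1}}.
\end{equation}

\section{Barriers and convergence to steady states}

\subsection{Strict barriers}

A strict stationary barrier controls $u$ after a finite time, whether or not it does so initially.

\begin{lem}\label{trap}
Let $u$ be the maximal weak solution of \eqref{pb}. Let $V\in C^1([0,1])$, $\delta>0$ and $A\ge\|u_0-V\|_\infty$.
\begin{enumerate}[(a)]
\item If $PV\ge\delta$, $V(0)\ge0$ and $V(1)\ge M$, then $u(t)\le V$ for $A/\delta\le t<\Tm$.
\item If $PV\le-\delta$, $V(0)\le0$ and $V(1)\le M$, then $u(t)\ge V$ for $A/\delta\le t<\Tm$.
\end{enumerate}
\end{lem}

\begin{proof}
In case (a), let $w(t,x)=V(x)+(A-\delta t)^+$. Then $Pw\ge PV-\delta\ge0$, and $w\ge u$ for $t=0$ and for $x\in\{0,1\}$. Proposition \ref{cp} gives $u\le w$, and $w=V$ for $t\ge A/\delta$. In case (b), use $V(x)-(A-\delta t)^+$ in the same way.
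\end{proof}

Our barriers are the functions $\lambda W_N$ with $0<N<M_b$. By \eqref{scal},
\begin{equation}\label{bar}
P(\lambda W_N)=\big(\varphi(\lambda)-|\lambda|^q\big)(W_N')^q.
\end{equation}
Since $q>p-1$ and $\min W_N'>0$, the right-hand side has a positive lower bound if $0<\lambda<1$. It has a negative upper bound if $\lambda>1$ or $\lambda<0$.

\subsection{Convergence to steady states}

\begin{prop}\label{conv}
Let $0\le M<M_b$ and let $u$ be a global solution of \eqref{pb}. For every $\eps>0$ there is $t_\eps>0$ such that
\begin{equation}\label{weight}
|u(t,x)-W_M(x)|\le\eps\min(x,1-x)\qquad\text{for } t\ge t_\eps,\ 0\le x\le1.
\end{equation}
\end{prop}

\begin{proof}
Assume first that $M>0$. The functions $V_N=\frac MN W_N$ have the same boundary values as $W_M$, and tend to $W_M$ in $C^1([0,1])$ as $N\to M$. We can therefore choose $0<N_1<M<N_2<M_b$ such that
$$|V_{N_i}(x)-W_M(x)|\le\eps\min(x,1-x),\qquad i=1,2.$$
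Since $M/N_2<1<M/N_1$, Lemma \ref{trap} and \eqref{bar} give $V_{N_1}\le u(t)\le V_{N_2}$ for all large $t$. This proves \eqref{weight}.

If $M=0$, fix $N\in(0,M_b)$ and choose $\lambda\in(0,1)$ with $\lambda W_N'\le\eps$ on $[0,1]$. Lemma \ref{trap} and \eqref{bar} give $-\lambda W_N\le u(t)\le\lambda W_N$, hence $|u(t,x)|\le\eps x$, for all large $t$. The same applies to $u(t,1-x)$, which is also a global solution with zero boundary values.
\end{proof}

\section{Proof of Theorem \ref{main}}

\subsection*{Boundedness and convergence in $C^1$ for $0\le M<M_b$}

Let $t_1$ be given by Proposition \ref{conv} with $\eps=1$. Since $u$ is global,
$$L=\max\Big\{1+\|W_M'\|_\infty,\ \sup_{0\le t\le t_1}\|u_x(t)\|_\infty\Big\}$$
is finite. By \eqref{weight}, the assumptions of Lemma \ref{space} hold with $t_0=t_1$, so $\|u_x(t)\|_\infty\le L$ for all $t\ge0$. Lemma \ref{comp} now shows that $u(t)\in C^1([0,1])$ for all $t>0$, and the $C^1$ bound follows.

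By the same lemma, $\{u(t):t\ge1\}$ is relatively compact in $C^1([0,1])$. By \eqref{weight}, the only possible limit point of $u(t)$ as $t\to\infty$ is $W_M$. Hence $u(t)\to W_M$ in $C^1([0,1])$.\qed

\subsection*{Gradient blow-up for $M>M_b$}

Let $\lambda=M/M_b>1$ and $0<N<M_b$. The function $V=\lambda W_N$ vanishes at $0$ and takes its values in $[0,M]\subset[\min u_0,\max u_0]$. By \eqref{bar}, Lemma \ref{trap}(b) applies to it with
$$A=\max u_0-\min u_0,\qquad \delta=\delta_N=(\lambda^q-\lambda^{p-1})(\min W_N')^q.$$
By \eqref{lim}, $A/\delta_N\to T^*$ as $N\uparrow M_b$.

Suppose that there is a time $t\in(T^*,\Tm)$. Then $u(t)\ge\lambda W_N$ for all $N$ close to $M_b$, and in the limit
$$u(t,x)\ge\lambda U(x)=Mx^{\frac{q-p}{q-p+1}},\qquad 0\le x\le1.$$
This is impossible, because $u(t)$ is Lipschitz continuous and $u(t,0)=0$. Hence $\Tm\le T^*$, and $\|u_x(t)\|_\infty\to\infty$ as $t\to\Tm$.\qed

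\section*{Appendix}

\subsection*{Proof of Proposition \ref{cp} (comparison principle)}

Since $q>p-1>1$, the quantity $|s|^q=|\varphi(s)|^{q/(p-1)}$ is a locally Lipschitz function of $s$, and also of $\varphi(s)$. As $v_x$ and $w_x$ are bounded and $\varphi$ is increasing, multiplying the two Lipschitz inequalities gives a constant $C$ such that
$$\big||v_x|^q-|w_x|^q\big|\le C\sqrt D,\qquad\text{where}\quad D=\big(\varphi(v_x)-\varphi(w_x)\big)(v_x-w_x)\ge0.$$
The assumption $Pv\le Pw$ means that
$$\iint_Q\Big[(v-w)_t\,\psi+\big(\varphi(v_x)-\varphi(w_x)\big)\psi_x\Big]\,dx\,dt\le\iint_Q\big(|v_x|^q-|w_x|^q\big)\psi\,dx\,dt$$
for all nonnegative $\psi\in C_c^\infty(Q)$. The coefficients of $\psi$ and $\psi_x$ lie in $L^2(Q)$, so by density this holds for all nonnegative $\psi\in L^2(t_0,t_1;H^1_0(a,b))$.

The function $z=(v-w)^+$ belongs to $H^1(Q)\cap C(\overline Q)$ and vanishes on the parabolic boundary. For $t_0<T\le t_1$, the choice $\psi=z\,\mathbf 1_{\{t<T\}}$ yields
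$$\frac12\int_a^bz(T,x)^2\,dx\le\iint_{\{z>0,\ t<T\}}\big(C\sqrt D\,z-D\big)\,dx\,dt\le\frac{C^2}4\int_{t_0}^T\!\!\int_a^bz^2\,dx\,dt.$$
Gronwall's lemma gives $z=0$.\qed

\begin{thebibliography}{99}

\bibitem{ABG} N.~D. Alikakos, P.~W. Bates and C.~P. Grant, Blow up for a diffusion-advection equation, \emph{Proc. Roy. Soc. Edinburgh Sect. A} 113 (1989), 181--190.

\bibitem{ARS} J.~M. Arrieta, A. Rodr\'{\i}guez-Bernal and Ph. Souplet, Boundedness of global solutions for nonlinear parabolic equations involving gradient blow-up phenomena, \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci. (5)} 3 (2004), 1--15.

\bibitem{Att12} A. Attouchi, Well-posedness and gradient blow-up estimate near the boundary for a Hamilton--Jacobi equation with degenerate diffusion, \emph{J. Differential Equations} 253 (2012), 2474--2492; arXiv:1201.3566.

\bibitem{Att15} A. Attouchi, Boundedness of global solutions of a $p$-Laplacian evolution equation with a nonlinear gradient term, \emph{Asymptot. Anal.} 91 (2015), 233--251; doi:10.3233/ASY-141263.

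\bibitem{AB} A. Attouchi and G. Barles, Global continuation beyond singularities on the boundary for a degenerate diffusive Hamilton--Jacobi equation, \emph{J. Math. Pures Appl.} 104 (2015), 383--402; arXiv:1311.3593.

\bibitem{Bar} G. Barles, A short proof of the $C^{0,\alpha}$-regularity of viscosity subsolutions for superquadratic viscous Hamilton--Jacobi equations and applications, \emph{Nonlinear Anal.} 73 (2010), 31--47; arXiv:0904.2309.

\bibitem{BC} Ph. B\'enilan and M.~G. Crandall, Regularizing effects of homogeneous evolution equations, in \emph{Contributions to Analysis and Geometry}, Johns Hopkins Univ. Press, Baltimore, 1981, 23--39.

\bibitem{DF} E. DiBenedetto and A. Friedman, H\"older estimates for nonlinear degenerate parabolic systems, \emph{J. Reine Angew. Math.} 357 (1985), 1--22.

\bibitem{FL} M. Fila and G.~M. Lieberman, Derivative blow-up and beyond for quasilinear parabolic equations, \emph{Differential Integral Equations} 7 (1994), 811--821.

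\bibitem{Ish} H. Ishii, A simple, direct proof of uniqueness for solutions of the Hamilton--Jacobi equations of eikonal type, \emph{Proc. Amer. Math. Soc.} 100 (1987), 247--251.

\bibitem{PZ} A. Porretta and E. Zuazua, Null controllability of viscous Hamilton--Jacobi equations, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 29 (2012), 301--333.

\bibitem{SV} Ph. Souplet and J.~L. V\'azquez, Stabilization towards a singular steady state with gradient blow-up for a diffusion-convection problem, \emph{Discrete Contin. Dyn. Syst.} 14 (2006), 221--234.

\bibitem{SZ} Ph. Souplet and Q.~S. Zhang, Global solutions of inhomogeneous Hamilton--Jacobi equations, \emph{J. Anal. Math.} 99 (2006), 355--396.

\bibitem{Tch} T. Tabet Tchamba, Large time behavior of solutions of viscous Hamilton--Jacobi equations with superquadratic Hamiltonian, \emph{Asymptot. Anal.} 66 (2010), 161--186; arXiv:0903.4679.

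\bibitem{Zel} T.~I. Zelenyak, Stabilization of solutions of boundary value problems for a second order parabolic equation with one space variable, \emph{Differential Equations} 4 (1968), 17--22.

\bibitem{ZL} Z. Zhang and Y. Li, Boundedness of global solutions for a heat equation with exponential gradient source, \emph{Abstr. Appl. Anal.} 2012, Article ID 398049.

\end{thebibliography}
\end{document}
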